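# Godbillon-Vey Class, Resilient Leaves and Topological Entropy in Higher Codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duminy's theorem says that a codim-1 foliation with non-zero Godbillon-Vey class has a *resilient* leaf. We show that codimension one is the only codimension in which this holds. For every $q\ge 2$ we give smooth codim-$q$ foliations of closed $(2q+1)$-manifolds, tori included, which realise every real Godbillon-Vey number and have no resilient leaf. For $q=2$ at most one leaf has contracting holonomy, and it is compact. For $q\ge 3$ no leaf does, and there are examples with all leaves dense. Along our basic family the *topological entropy* is constant while the Godbillon-Vey number runs through $\mathbf R$.

Keywords: Godbillon-Vey class, Foliations, Holonomy, Resilient Leaves, Topological Entropy.

## 1. Introduction and motivation

Zois [Z] interprets the Godbillon-Vey class ("GV" below) through the chain of implications

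$$GV\neq 0\ \Longrightarrow\ \text{a resilient leaf}\ \Longrightarrow\ \text{positive topological entropy}.$$

The second arrow holds in every codimension [GLW], [CC]. The first is Duminy's theorem [D], [CaC], which concerns codim-1 foliations. Zois leaves open how resilient leaves and the GV-class are related in higher codimension. The question matters for his application to black holes, which involves a foliated 5-torus: there the GV-class is a *number* when the codimension is two.

In codimension one, Hurder and Langevin [HL] sharpened Duminy's theorem by producing a resilient leaf with *hyperbolic* holonomy. In arbitrary codimension, Hurder [H1] showed that $GV\ne0$ forces a positive measure set of leaves of exponential growth. His survey [H2] adds exponential transverse expansion on a set of positive measure, and suggests that the codim-1 results should extend in some form.

We have two aims. The first is to settle the first arrow in all the remaining codimensions.

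**Theorem 1.** *For every $q\geq2$ there are a closed oriented $(2q+1)$-manifold $M$, a constant $C>0$ and a smooth family $F_t$, $t\in\mathbf R$, of $C^\infty$ codim-$q$ foliations of $M$ such that*
$$\langle GV(F_t),[M]\rangle=Ct$$
*and no $F_t$ has a resilient leaf. More precisely:*

*(a) If $q=2$, at most one leaf has a contracting loop, and that leaf is compact.*

*(b) If $q\ge3$, no leaf has a contracting loop.*

*(c) The linear holonomy of any loop on a non-compact leaf has at most one eigenvalue different from $1$, counted with multiplicity.*

*(d) If $q\geq3$, the same GV-numbers and property (b) are also realised, on another closed manifold, by foliations with all leaves dense.*

The second aim is to test whether the size of the GV-number measures entropy. Theorem 2 (Section 5) shows that the entropy of this family does not depend on $t$. Theorem 3 (Section 6) moves the examples to the tori $T^{2q+1}$.

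Our construction is a variant of Thurston's examples of continuous variation of the GV-class. These are foliated sphere bundles over the product of a hyperbolic surface and a torus; see Mizutani's account [Mi] and McMillan's variation [McM]. Combining a flat plane bundle with a commuting radial flow also underlies Heitsch's residue examples [He]. That mechanism, and the continuous variation it produces, are not ours. Our contribution is to arrange the action so that resilience is excluded, and to determine the holonomy and the entropy. We compute the GV-number in full because the argument needs it for this particular action.

## 2. Foliations

Let $G=SL(2,\mathbf R)$ and $K=SO(2)$. Fix a torsion-free cocompact lattice $\Gamma\subset G$, so that $\Sigma=\Gamma\backslash G/K$ is a closed hyperbolic surface. Its genus $\mathrm g\ge2$ may be chosen freely. Every element of $\Gamma$ other than $I$ is hyperbolic.

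For $A\in G$ and a unit vector $u\in\mathbf R^2$ put
$$A\cdot u=\frac{Au}{|Au|},\qquad \ell(A,u)=\log|Au| .$$
Then $\ell(AB,u)=\ell(A,B\cdot u)+\ell(B,u)$.

Choose a smooth function $f$ on $[0,2]$ with $f(r)=r$ near $0$, $f>0$ on $(0,1)$ and $f=0$ on $[1,2]$. Let $\Phi_s$ be the flow of $f(r)\partial_r$.

Form $S^2$ by gluing two discs $D^+$ and $D^-$ of radius $2$ along their boundaries. Points of either disc are written $ru$. We call the two centres the *poles*, and the union of the two annuli $r\ge1$ the *band*. Let $(A,s)\in G\times\mathbf R$ act by

$$(A,s)(ru)=\begin{cases}\Phi_{\ell(A,u)+s}(r)\;A\cdot u&\text{on }D^+,\\[2pt] \Phi_{\ell(A,u)}(r)\;A\cdot u&\text{on }D^-.\end{cases}\tag{1}$$

The cocycle identity for $\ell$ shows that this is an action. Near the poles it is linear, equal to $v\mapsto e^sAv$ and $v\mapsto Av$ respectively. On the band it is $ru\mapsto r\,A\cdot u$. Hence it is smooth.

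Let $Y=T^{q-2}$, with coordinates $y_2,\dots,y_{q-1}\in\mathbf R/\mathbf Z$. For $q=2$ this is a point. Define $c=(c_1,\dots,c_{q-1}):Y\to\mathbf R^{q-1}$ by
$$c_1=t\,\pi^{2-q}\prod_{j\ge2}\cos 2\pi y_j,\qquad c_j=\sin2\pi y_j\quad(j\geq 2).$$
Thus $c=t$ when $q=2$, and in general
$$\int_Yc_1\,dc_2\wedge\dots\wedge dc_{q-1}=t.\tag{2}$$

The group $\Lambda=\Gamma\times\mathbf Z^{q-1}$ acts on the $q$-manifold $X=S^2\times Y$ by
$$(A,n)(z,y)=\big((A,\langle n,c(y)\rangle)z,\;y\big).\tag{3}$$
We let $F_t$ be the *suspension* of (3) over $B=\Sigma\times T^{q-1}$.

All the $F_t$ live on one manifold. Since $K$ acts on $S^2$ by rotations, we can set
$$M=(\Gamma\backslash G\times_KS^2)\times T^{q-1}\times Y .$$
On the covering space $(G\times_KS^2)\times\mathbf R^{q-1}\times Y$ consider the $\Lambda$-equivariant map to $X$
$$\mathrm{dev}([g,z],\varphi,y)=\big((g,\langle\varphi,c(y)\rangle)z,\;y\big).\tag{4}$$
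Together with $(gK,\varphi)$, it identifies the covering space with $\mathbf H^2\times\mathbf R^{q-1}\times X$. The fibres of dev therefore project to the leaves of $F_t$.

## 3. Holonomy

We use the definition of resilience in arbitrary codimension given in [Z, §5]. A loop based at a point $x$ of a leaf $L$ is *contracting* if its holonomy defines a map $h:D\to D$ of a compact transverse disc centred at $x$ with $\bigcap_nh^n(D)=\{x\}$. The leaf is *resilient* if it has such a loop and also meets $\operatorname{int}D\setminus\{x\}$.

**Lemma 1.** *A loop is not contracting if the germ of its holonomy at $x$ satisfies any one of the following:*

*(i) $x$ is a non-isolated fixed point;*

*(ii) it preserves a smooth function whose differential at $x$ is non-zero;*

*(iii) it preserves a volume form.*

*Moreover, a compact leaf is never resilient.*

*Proof.* For a contracting loop, the sets $D_n=h^n(D)$ are compact neighbourhoods of $x$ which decrease to $\{x\}$. For large $n$ they lie in the region where the hypothesis on the germ applies. In case (i), a second fixed point belongs to every $D_n$. In case (ii), the range of the function on $D_n$ contains an interval and is eventually independent of $n$. In case (iii), the volume of $D_n$ is positive and eventually constant. Each of these contradicts $\bigcap D_n=\{x\}$.

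If $L$ is resilient, take $x'\ne x$ in $L\cap D$. The points $h^n(x')$ lie on $L$, differ from $x$ and converge to $x$. This is impossible for a compact leaf, which meets a transversal in a discrete set. ∎

For a suspension, the holonomy germs of the leaf through $x\in X$ are the germs at $x$ of the elements of $\Lambda$ that fix $x$. The following observation controls all of them.

**Proposition 1.** *If $(A,s)\in G\times\mathbf R$ fixes a point $z\in S^2$ other than a pole, then it fixes pointwise a non-degenerate arc of the meridian through $z$, and this arc contains $z$.*

*Proof.* Write $z=ru$. By (1) we have $A\cdot u=u$. If $z$ lies in the band, then the whole segment of its meridian in the band is fixed.

Suppose $0<r<1$. The flow $\Phi$ acts freely on $(0,1)$, so the flow time in (1) must vanish. This time does not depend on $r$. Hence $r'u$ is fixed for every $0<r'<1$. ∎

*Proof of Theorem 1(a)–(c).* For $q\geq3$ the action (3) preserves $y$, and Lemma 1(ii) gives (b).

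Let $q=2$. Proposition 1 and Lemma 1(i) exclude contracting loops on all leaves except those through the poles. At the pole of $D^-$ the holonomy is linear of determinant one, so Lemma 1(iii) applies. The only remaining leaf is the one through the pole of $D^+$, a compact copy of $\Sigma\times S^1$. This proves (a). By the last part of Lemma 1, no $F_t$ has a resilient leaf.

For (c), a non-compact leaf passes through a point $(z,y)$ where $z$ is not a pole. The derivative of an element fixing $(z,y)$ is block triangular, and its block on $T_yY$ is the identity. Its block on $T_zS^2$ has the eigenvalue $1$ by Proposition 1. ∎

**Remark.** The band is essential for $q=2$. Suppose that the two discs $r\le1$ were glued directly. A hyperbolic element of $\Gamma$ would then contract a full neighbourhood of an attracting point on their common boundary, and the leaf through that point would be resilient.

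Even with the band, such an element contracts a *half*-disc at $r=1$. Each circle $r=\text{const}\geq 1$ also has resilient orbits for the restricted codim-1 action. What disappears on non-compact leaves is contraction of a full transversal. For $q\geq3$ no open subset of $X$ is contracted to a point.

## 4. The Godbillon-Vey class

Let $\Omega$ be a non-singular decomposable $q$-form defining a foliation, and choose $\eta$ with $d\Omega=\eta\wedge\Omega$. Then $GV=[\eta\wedge(d\eta)^q]$, independently of both choices.

**Proposition 2.** *For a suitable orientation of $M$,*
$$\langle GV(F_t),[M]\rangle=2^{q+3}\pi^2(\mathrm g-1)\,(q-1)!\;t .$$

*Proof.* Write
$$g^{-1}dg=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad\text{so that}\qquad d\alpha=-\beta\wedge\gamma,\quad d\gamma=2\alpha\wedge\gamma .$$
Put $\theta=\sum_jc_j\,d\varphi_j$ and $\nu=dy_2\wedge\dots\wedge dy_{q-1}$, with $\nu=1$ if $q=2$.

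*Step 1: equations of the leaves.* Through $(g,r)\mapsto[g,re_1]$, the part of $M$ with fibre $D^+\setminus\{0\}$ is
$$(\Gamma\backslash G)\times(0,2]\times T^{q-1}\times Y.$$
There (4) has angular part $g\cdot e_1$ and radial part $\Phi_\sigma(r)$, where $\sigma=\log|ge_1|+\langle\varphi,c(y)\rangle$.

We have $d(ge_1)=\alpha\,ge_1+\gamma\,ge_2$. So the angle of $ge_1$ has differential $\gamma/|ge_1|^2$, and $d\sigma\equiv\alpha+\theta$ modulo $\gamma$ and the $dy_j$. Also
$$d\big(\Phi_\sigma(r)\big)=\partial_r\Phi_\sigma(r)\,\big(dr+f(r)\,d\sigma\big).$$
Consequently $F_t$ is given by
$$\gamma=0,\qquad \omega:=dr+f(r)(\alpha+\theta)=0,\qquad dy_j=0 .$$
Over $D^-$ the same equations hold with $\theta$ replaced by $0$.

*Step 2: the forms $\Omega$ and $\eta$.* Choose a smooth function $m>0$ on $(0,2]$ with $m(r)=r$ near $0$ and $m=1$ on $[1,2]$. Set $\Omega=m\,\gamma\wedge\omega\wedge\nu$ over $D^+$. Use the negative of the corresponding form over $D^-$, since $dr$ changes sign across the equator.

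Near the pole of $D^+$,
$$\Omega=-e^{-2\langle\varphi,c(y)\rangle}\,\mathrm{dev}^*(dv_1\wedge dv_2\wedge\nu),$$
where $v_1,v_2$ are the Cartesian coordinates of the disc. The other pole is similar. So $\Omega$ is smooth and non-singular on $M$.

Now $dr\equiv-f(\alpha+\theta)$ modulo $\omega$, and
$$d\omega=f'\,\omega\wedge(\alpha+\theta)+f\,(d\alpha+d\theta).$$
Since $\gamma\wedge d\alpha=0$ and $d\theta\wedge\nu=0$, we obtain $d\Omega=\eta\wedge\Omega$ with
$$\eta=2\alpha-k(r)(\alpha+\theta),\qquad k=f'+fm'/m .\tag{5}$$
Here $k=2$ near $0$ and $k=0$ on $[1,2]$. Thus $\eta=-2\theta$ near the pole of $D^+$, $\eta=0$ near the other pole, and $\eta=2\alpha$ on the band. So $\eta$ is globally smooth.

*Step 3: the GV-form.* From (5),
$$d\eta=-dk\wedge(\alpha+\theta)+(2-k)\,d\alpha-k\,d\theta .$$
The first two terms have square zero, and $(d\theta)^{q-1}=0$ because $\dim Y=q-2$. Each non-zero monomial of $(d\eta)^q$ therefore contains the first term once, the second once and the third $q-2$ times. Using $\eta\wedge(\alpha+\theta)=2\alpha\wedge\theta$, we find

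$$\eta\wedge(d\eta)^q=2q(q-1)(2-k)(-k)^{q-2}\,dk\wedge\alpha\wedge d\alpha\wedge\theta\wedge(d\theta)^{q-2}.\tag{6}$$

This vanishes over $D^-$. Over $D^+$ its integral is, up to orientation, a product of three integrals.

*Step 4: the three integrals.* The radial one is
$$2q(q-1)\int_2^0(2-k)(-k)^{q-2}\,dk=(-2)^{q+1}.$$

On $\Gamma\backslash G$, the forms $2\alpha$ and $\beta+\gamma$ are the canonical orthonormal coframe lifted from $\Sigma$. The form $(\gamma-\beta)/2$ has integral $2\pi$ on the fibre $K$. The product of these three forms is $2\alpha\wedge\beta\wedge\gamma$. Hence
$$\Big|\int_{\Gamma\backslash G}\alpha\wedge d\alpha\Big|=\pi\operatorname{Area}(\Sigma)=4\pi^2(\mathrm g-1).$$

Finally,
$$\theta\wedge(d\theta)^{q-2}=(q-2)!\sum_ic_i\,d\varphi_i\wedge\prod_{j\ne i}(dc_j\wedge d\varphi_j).$$
For $i>1$, the $i$-th summand minus the first equals
$$d(c_1c_i)\wedge d\varphi_1\wedge d\varphi_i\wedge\prod_{j\neq1,i}(dc_j\wedge d\varphi_j),$$
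which is exact. By (2), the integral over $T^{q-1}\times Y$ is $\pm(q-1)!\,t$. Multiplying the three integrals proves the proposition. ∎

*Proof of Theorem 1(d).* Let $q\geq3$. Replace $B$ by its connected sum with three copies of $S^1\times S^q$. The new fundamental group is $\Lambda*\mathbf Z*\mathbf Z*\mathbf Z$.

Identify $S^2$ with the round sphere. Let two of the new generators act on $X$ by rotations of $S^2$ that generate a dense subgroup of $SO(3)$. Let the third act by a translation of $Y$ with dense orbits. All orbits in $X$ are then dense, and so are all leaves of the suspension.

Every element of the enlarged group covers a translation of $Y$. If it has a fixed point, that translation is trivial, and Lemma 1(ii) applies.

It remains to check that the GV-number is unchanged. Let $\mu$ be the product of the round and flat volume forms on $X$. Over the balls removed from $B$ the foliation is a product, so we may choose $\Omega=\mu$ and $\eta=0$ there. The new generators preserve $\mu$, so these choices extend over the new summands. Those summands contribute nothing to the integral. ∎

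In codimension one, an open saturated set without holonomy carries no part of the GV-class. This is one step of Duminy's proof [CaC]. It also fails in codimension two.

**Corollary.** *Let $q=2$. For all but countably many $t$, the non-zero class $GV(F_t)$ is represented by a form that vanishes outside an open saturated set whose leaves are all diffeomorphic to $\mathbf R^3$.*

*Proof.* The form (6) vanishes outside the suspension of the region $0<r<1$ of $D^+$. Suppose that $(A,n)$ fixes a point $ru$ of this region. Then $Au=\lambda u$ with $\lambda>0$ and $\log\lambda+tn=0$.

If $A=I$ and $t\neq0$, then $n=0$. If $A\ne I$, then $\lambda\neq1$, so $n\neq 0$ and $t=-(\log\lambda)/n$. This last condition holds for only countably many $t$. For every other $t\ne0$ the action on the region is free, and its leaves are copies of $\mathbf H^2\times\mathbf R$. ∎

## 5. Topological Entropy

We use the entropy of a transformation group from [GLW], as recalled in [Z, §5]. Fix a finite symmetric generating set containing the identity. Two points are *$(N,\varepsilon)$-separated* if some word of length at most $N$ moves them to distance at least $\varepsilon$. The entropy is
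$$\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\ \frac1N\log\big(\text{largest cardinality of an }(N,\varepsilon)\text{-separated set}\big).$$

Let $S$ be such a generating set of $\Gamma$. Generate $\Lambda$ by $S$ and the standard generators of $\mathbf Z^{q-1}$ with their inverses. Let $h_0$ be the entropy of the action $u\mapsto A\cdot u$ of $\Gamma$ on the circle. It is positive, because the quotient action on $\mathbf RP^1$ has a resilient orbit.

**Theorem 2.** *For every $q\geq2$ and every $t$, the holonomy action (3) of $F_t$ has entropy exactly $h_0$.*

*Proof.* The equator of $S^2\times\{y\}$ is invariant, and $\mathbf Z^{q-1}$ acts trivially on it. Hence the entropy is at least $h_0$.

For the opposite inequality it is enough to treat the two invariant sets $D^\pm\times Y$ separately. Polar coordinates exhibit $D^+\times Y$ as a continuous equivariant image of $S^1\times[0,2]\times Y$. It therefore suffices to bound the entropy of
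$$(A,n)(u,r,y)=\big(A\cdot u,\ \Phi_{\ell(A,u)+\langle n,c(y)\rangle}(r),\ y\big).$$
The case of $D^-$ is obtained by putting $c=0$.

Choose $C_1$ so that $\|A\|^2\le e^{C_1N}$ and $|\ell(A,u)+\langle n,c(y)\rangle|\le C_1N$ for all words of length at most $N$. Take $\varepsilon<\pi/4$ so small that every element of $S$ sends arcs shorter than $\varepsilon$ to arcs shorter than $\pi$. Let $a_N$ be the largest cardinality of an $(N,\varepsilon)$-separated subset of the circle. We cover each of the three factors in turn.

*The angle.* Take a separated set of cardinality $a_N$. By maximality, every $u$ is $\varepsilon$-close to one of its points under all $A\in S^N$. Induction on word length shows that every image of the short arc between these two points has length less than $\varepsilon$. So the circle is covered by $a_N$ closed arcs $J$ whose images under $S^N$ all have length at most $2\varepsilon$.

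We must also control $\ell$ on such an arc. Write $u(x)=(\cos x,\sin x)$, $w=Au(x)$ and $w'=Au'(x)$. Then
$$\partial_x\ell=\frac{\langle w,w'\rangle}{|w|^2},\qquad |\partial_x\ell|\le\|A\|^2.$$
Let $\delta=\operatorname{dist}(x,\partial J)$. The vectors $Au(x\pm\delta)=\cos\delta\,w\pm\sin\delta\,w'$ make an acute angle with $w$. Hence $|\partial_x\ell|\le\cot\delta\leq1/\delta$. For all $A\in S^N$ we thus have
$$|\partial_x\ell(A,u(x))|\le\min\{e^{C_1N},\,1/\operatorname{dist}(x,\partial J)\}.$$
The right-hand side has integral at most $2(1+C_1N)$ over $J$. So $J$ can be cut into $O(N)$ arcs on each of which all the functions $\ell(A,\cdot)$, $A\in S^N$, vary by at most $\varepsilon$. Here and below, the constants in $O(\cdot)$ may depend on $\varepsilon$ and $t$.

*The parameter.* Since $c$ is Lipschitz, $Y$ is covered by $O(N^{q-2})$ sets of diameter at most $\varepsilon$ on which every $\langle n,c(y)\rangle$ with $|n|_1\le N$ varies by at most $\varepsilon$.

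*The radius.* Cut $[1,2]$, which is fixed pointwise, into intervals of length at most $\varepsilon$. On $(0,1)$ use the time coordinate $\tau$ of $\Phi$. Choose $T$ so that $\{\tau\le-T\}$ and $\{\tau\ge T\}$ have $r$-length at most $\varepsilon$. Cut $\{|\tau|\le T+C_1N\}$ into $O(N)$ intervals of $\tau$-length at most $\varepsilon$, and keep the two remaining end intervals of $[0,1]$ whole. For $|s|\le C_1N$, the image of each of these intervals under $\Phi_s$ has length at most $\varepsilon\max(1,\max f)$.

Finally, $|\Phi_s(r)-\Phi_{s'}(r)|\le|s-s'|\max f$. The products of the above pieces therefore cover $S^1\times[0,2]\times Y$ by $O(N^q)\,a_N$ sets whose images under all words of length at most $N$ have diameter less than $C_2\varepsilon$. The constant $C_2$ depends only on $f$.

An $(N,C_2\varepsilon)$-separated set has at most one point in each of these sets. Taking growth rates and letting $\varepsilon\to0$ gives entropy at most $h_0$. ∎

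So even with the base, the fibre and the generators fixed, no function of the entropy bounds the GV-number. Our examples all have positive entropy, so they do not contradict the implication from $GV\ne0$ to positive entropy. They show that for $q\geq2$ it cannot be obtained through resilient leaves.

## 6. Foliated tori and Black Holes

We now turn to the manifold that appears in the black hole discussion of [Z, §6].

**Theorem 3.** *For every $q\ge2$, every real number is the GV-number of a smooth codim-$q$ foliation of $T^{2q+1}$ without resilient leaves. In particular this holds in codimension two on $T^5$.*

*Proof.* Take $\mathrm g=3$. Let $\Delta=\Gamma\backslash G\times_KD^+$, a disc bundle over $\Sigma$. Its boundary $\Gamma\backslash G$ is a fibrewise double cover of the unit tangent bundle of $\Sigma$. So $\Delta$ has Euler number $\pm2$.

*Decomposing $T^4$.* The tori $\{x_3=x_4=0\}$ and $\{x_1=x_2=0\}$ meet transversally in one point. So do $\{x_2=x_4=\frac12\}$ and $\{x_1=x_3=\frac12\}$, and the two pairs are disjoint from each other. Orient the tori so that the two intersection numbers are $+1$ and $-1$. Resolve each intersection and add a small handle to each of the resulting surfaces.

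This gives disjoint surfaces of genus $3$ with self-intersections $+2$ and $-2$. Their tubular neighbourhoods $\Delta^+$ and $\Delta^-$ are copies of $\Delta$ with opposite orientations. Choose also four copies of $S^2\times D^2$, disjoint from each other and from $\Delta^\pm$, where $D^2$ has radius $2$.

Let $W$ be the closure of the complement of these six pieces. It is connected, and
$$\chi(W)=0-2(-4)-4\cdot2=0.$$
On the two boundary components $\Gamma\backslash G$ put $\gamma_*=\gamma$. On the four components $S^2\times S^1$ let $\gamma_*$ be the angular form of $S^1$. Lemma 2 in the Appendix extends the foliation $\gamma_*=0$ from a collar of $\partial W$ to a co-oriented codim-1 foliation $\mathcal G$ of $W$.

*The foliation.* Write $T^{2q+1}=T^4\times T^{q-1}\times Y$. Over $\Delta^\pm$ use the parts of $F_t$ with fibres $D^\pm$. Over each $S^2\times D^2$ use the leaves $S^2\times\{z\}\times T^{q-1}\times\{y\}$. In all six pieces, the collar $1\le r\le2$ is foliated by
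$$\gamma_*=dr=dy_j=0.$$
On these collars we turbulise, replacing $dr$ by $a(r)\,dr+b(r)\,d\varphi_1$. The smooth functions $a$ and $b$ are chosen so that
$$(a,b)=(1,0)\ \text{ on }[1,\tfrac32],\qquad b>0\ \text{ on }(\tfrac32,2],\qquad (a,b)=(0,1)\ \text{ near }2 .$$
The new form is integrable because it involves only two variables. Near $r=2$ the foliation is now $\gamma_*=d\varphi_1=dy_j=0$. Extend it over $W\times T^{q-1}\times Y$ by intersecting the leaves of the pullback of $\mathcal G$ with the level sets of $(\varphi_1,y)$.

*The GV-number.* Outside the region $r<1$ over $\Delta^+$, the foliation does not depend on $t$. Neither do the forms $\Omega$ and $\eta$ of Section 4 on the adjoining collar $1\le r\le\frac32$. We may therefore extend these forms independently of $t$. By Proposition 2 the GV-number is $\pm Ct+\text{const}$, and it takes every real value.

*Resilience.* For $q\ge3$, the coordinate $y$ is constant on leaves and Lemma 1(ii) applies.

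Let $q=2$. The region beyond the hypersurfaces $r=\frac32$ is open and saturated. It carries a closed non-singular 1-form vanishing on the leaves, equal to $d\varphi_1+(a/b)\,dr$ on the collars and to $d\varphi_1$ over $W$. Every holonomy germ there preserves a local primitive of this form, so Lemma 1(ii) applies.

On $r=\frac32$, fixed points of any holonomy germ accumulate from the side $r<\frac32$, so Lemma 1(i) applies. In the regions $r<\frac32$ the holonomy is either trivial or that of $F_t$, and Theorem 1(a) finishes the proof. ∎

Zois proposes that a non-zero GV-class on the compactified 5-torus may affect the count of black hole states, and he supports this by the link with topological entropy. Theorem 3 shows that, in codimension two, such a class can occur on $T^5$ without any resilient leaf. Theorem 2 shows that the size of a GV-number need not reflect the entropy. We draw no conclusion about the state count itself.

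Two geometric questions are not settled here. Can a codim-2 foliation with $GV\neq0$ have no contracting loop at all? Can a foliation of any codimension with $GV\ne0$ have no holonomy?

## 7. Appendix

The following two published results are used only for Theorem 3.

**(A)** The classifying space $B\Gamma_1^+$ of smooth co-oriented codim-1 Haefliger structures is 2-connected (Haefliger, Mather and Thurston; see [T1]).

**(B)** Let $W$ be a compact connected manifold of dimension at least $4$. Suppose that a smooth co-oriented codim-1 foliation is given near $\partial W$, transverse to $\partial W$. If it extends over $W$ as a co-oriented Haefliger structure, and its tangent hyperplane field extends as a co-oriented hyperplane field, then its germ along $\partial W$ extends to a smooth co-oriented foliation of $W$. This is the relative form of Thurston's existence theorem [T2]; see Meigniez [Me] for dimension at least $4$.

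**Lemma 2.** *For the manifold $W$ of Section 6, the foliation $\gamma_*=0$ near $\partial W$ extends to a smooth co-oriented foliation of $W$.*

*Proof.* We check the two hypotheses of (B).

Choose a vector field tangent to $\partial W$ on which $\gamma_*=1$. It is homotopic to the outward normal through nowhere vanishing fields. Since $W$ is connected and $\chi(W)=0$, it extends to a nowhere vanishing field on $W$. The hyperplane field therefore extends.

Next consider the classifying map $\partial W\to B\Gamma_1^+$. The two components $\Gamma\backslash G$ carry the same co-oriented foliation and have opposite orientations. Their classes in $H_3(B\Gamma_1^+;\mathbf Z)$ cancel. On each $S^2\times S^1$ the map factors through $S^1$, so these components contribute zero. Thus $[\partial W]$ has zero image.

Remove an open ball from the interior of $W$. What remains has the homotopy type of $\partial W$ with cells of dimension at most $3$ attached, so by (A) the map extends over it. The boundary sphere of the ball is homologous to $\partial W$, up to sign. Its image is therefore null-homologous, and it is null-homotopic by (A) and the Hurewicz theorem. Hence the Haefliger structure extends over $W$, and (B) applies. ∎
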